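\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\def\wt#1{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
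\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Trace Expansions and the Dimension Spectrum]{Trace Expansions, Natural Boundaries, and the Dimension Spectrum for Groups of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Moscovici attached a spectral triple to every group $\Gamma$ of orientation preserving diffeomorphisms of a manifold $M$. We ask whether it has a discrete dimension spectrum, as their local index theorem requires.

In general it does not. If a nontrivial element of $\Gamma$ agrees with the identity to infinite order at one point, then one of the zeta functions has a natural boundary. This applies to $\Gamma=\Diff^+(M)$. For real analytic actions, in contrast, all zeta functions are meromorphic in $\C$, with no assumption on the fixed points. Their poles are rational, but can be multiple, and can accumulate as the operator varies.

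For $M=S^1$ we show that the dimension spectrum is discrete if and only if the fixed points of the nontrivial elements of $\Gamma$ have bounded multiplicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Residues of zeta functions serve as the integrals of noncommutative geometry. The model case is due to Wodzicki \cite{Wo} and Guillemin \cite{Gu}. For a classical pseudodifferential operator $A$ and a positive elliptic operator $\Lambda$ of order one on a closed manifold, $\Tr(A\Lambda^{-z})$ is meromorphic in $\C$, and its residue at zero is a locally computable trace.

Connes and Moscovici \cite{CM1} made this property an axiom. For a spectral triple $(\cA,\cH,D)$, let $\cB$ be the algebra generated by the operators $a$ and $[D,a]$, $a\in\cA$, and their iterated commutators with $|D|$. The triple has a \emph{discrete dimension spectrum} if all the functions
$$\zeta_b(z)=\Tr(b|D|^{-z}),\qquad b\in\cB,$$
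extend meromorphically to $\C$, with poles in one closed discrete set. Under this hypothesis their local index formula expresses the Chern character of the triple by residues.

The formula was designed for the transverse geometry of foliations. There $\Gamma$ is an arbitrary group of orientation preserving diffeomorphisms of a manifold $M$, $P$ is the bundle of metrics over $M$, $\cA=C_c^\infty(P)\rtimes\Gamma$, and $D$ comes from a hypoelliptic signature operator. Each $\zeta_b$ splits into contributions of elements $\vp\in\Gamma$. For $\vp=\id$ the pseudodifferential calculus gives simple poles at integers, and this is the part of the index formula that is evaluated in \cite{CM2} and by Perrot and Rodsphon \cite{PR}. To our knowledge it has remained undecided whether the other contributions satisfy the hypothesis.

Traces containing a transformation have been expanded in a number of cases: for isometries by Donnelly \cite{Do}, for finite groups by Dave \cite{Da}, for clean fixed point sets by Duistermaat and Guillemin \cite{DG}, and for non-isometric groupoid actions with a nondegeneracy condition by Perrot \cite{Pe}. Savin and Schrohe \cite{SS} treated Shubin operators composed with quantized affine unitary maps of $\C^n$. They write the trace as an explicit integral, bring its phase to a normal form, and read off the expansion and the localized residues from the fixed point set. All these results need the fixed point set to be a manifold with a nondegenerate normal direction. A general diffeomorphism has neither property.

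In this article we follow the strategy of \cite{SS} without such an assumption. Define the \emph{order of contact} of $\vp$ at a fixed point as the order of vanishing of $\vp(x)-x$ in a chart, and call the fixed point \emph{flat} if this order is infinite. Let $M$ be connected of dimension $n$, and let $p=2n+n(n+1)/2$ be the metric dimension of the triple. We prove the following in Theorems \ref{thm_main} and \ref{thm_circle}.
\begin{itemize}
\item[(i)] If the action is real analytic, every $\zeta_b$ is meromorphic in $\C$, with rational poles of order at most $\dim P$.
\item[(ii)] If some $\vp\neq\id$ in $\Gamma$ has a flat fixed point, then $\re z=p$ is a natural boundary of $\zeta_b$ for some $b\in\cA$.
\item[(iii)] For compact $M$, a discrete dimension spectrum forces the orders of contact of the nontrivial elements of $\Gamma$ to be bounded.
\item[(iv)] For $M=S^1$ this condition is also sufficient.
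\end{itemize}
By (ii), the hypothesis fails for $\Gamma=\Diff^+(M)$ on every $M$ of positive dimension. By (iii), it fails even for a group generated by two analytic diffeomorphisms of the circle. In the analytic case, (i) nevertheless shows that all residues in the local index formula exist. The poles need not be integers or simple: we exhibit one of order $n$ at $z=p-2/k$ for every $k\ge3$.

Behind (i) is an expansion
\begin{equation}\label{heat_exp}
\Tr(T_\vp Ae^{-tH})\sim\sum_{j=0}^\infty\sum_{l=0}^{d-1}c_{jl}\,t^{(j/q-p-r)/m}\ln^lt,\qquad t\to0^+,
\end{equation}
on a foliated manifold of dimension $d$. Here $T_\vp$ is the shift by $\vp$, the differential operators $A$ and $H$ have orders $r$ and $m$, and $q\in\N$. This expansion and the natural boundaries hold equally for the Laplacian on a closed manifold, which is the setting of the twisted spectral triples in \cite{CM3}.

The quadratic normal form of \cite{SS} is replaced here by a monomial one. The use of resolution of singularities for such a purpose goes back to Bernstein and Gelfand \cite{BG} and Atiyah \cite{At}; see also Malgrange \cite{Ma}. That flat terms can produce non-polar singularities of scalar local zeta functions is known from the work of Kamimoto and Nose \cite{KN}. Our proof of (ii) combines the classical Baire category approach to natural boundaries with a rescaling at the flat point. The proof of (iii) adapts Landau's theorem on Dirichlet integrals.

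The negative results concern the individual functions $\zeta_b$. They do not affect the index pairing or the part of the cocycle localized at the identity. We do not decide whether the condition in (iii) is sufficient for analytic actions in dimension $n\ge2$.

{\bf Structure of the article.} Section \ref{sect_classes} introduces the operators. In Section \ref{sect_exp} we prove \eqref{heat_exp} and its analogs for the zeta function and the resolvent. Section \ref{sect_smooth} treats smooth diffeomorphisms near the line $\re z=p$. Both are applied to the Connes--Moscovici triple in Section \ref{sect_cm}. The appendix contains the heat kernel expansion used throughout.

\section{Operator Classes}\label{sect_classes}

\subsection*{Differential operators on a foliated manifold}
Let $X$ be a $d$-dimensional manifold, not necessarily compact, with a smooth positive density, a Hermitian bundle $E$, and a foliation with leaves of dimension $d'\geq1$. We allow $d'=d$. In a foliation chart $x=(x',x'')\in\R^{d'}\times\R^{d-d'}$ the leaves are given by $x''=\mathrm{const}$. Assign the weight $w_i=1$ to the coordinates $x'$ and $w_i=2$ to the coordinates $x''$, and put
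$$p=\sum w_i,\qquad \delta_\lambda x=(\lambda x',\lambda^2x''),\qquad \varrho(x)=\Big(\sum x_i^{4/w_i}\Big)^{1/4}.$$
Then $\varrho(\delta_\lambda x)=\lambda\varrho(x)$. For a multi-index $\alpha$ let $\wt\alpha=\sum w_i\alpha_i$.

A differential operator has \emph{order} $r$ if it is locally of the form $\sum_{\wt\alpha\le r}a_\alpha(x)D_x^\alpha$. Its principal symbol is $\sum_{\wt\alpha=r}a_\alpha(x)\xi^\alpha$. We write $W^s_{\rm loc}$ and $W^s_{\rm comp}$ for the Sobolev spaces defined by the weight $(1+\varrho(\xi))^s$. Diffeomorphisms that preserve the foliation preserve the order and these spaces; see \cite[Part I]{CM1}.

\subsection*{The auxiliary operator}
We fix a selfadjoint operator $H\ge1$ on $L^2(X,E)$ whose domain contains $C_c^\infty(X,E)$. We assume that it acts there as a differential operator of order $m>0$ with scalar principal symbol $h_m(x,\xi)>0$, $\xi\ne0$. Let $\Lambda=H^{1/m}$, let $\cH^s$ be the scale of Hilbert spaces defined by $\Lambda^s$, and let $\cH^\infty$ be their intersection.

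\subsection*{Shift operators}
A diffeomorphism $\vp$ of $X$ and a smooth family of isomorphisms $\tau(y):E_{\vp(y)}\to E_y$ define the operator
$$T_\vp g(y)=\tau(y)\,g(\vp(y)).$$

\begin{lemma}\label{mapping}
{\rm(a)} Multiplication by $\chi\in C_c^\infty(X)$ is continuous $\cH^s\to W^s_{\rm comp}$ and $W^s_{\rm loc}\to\cH^s$ for all $s\in\R$.

{\rm(b)} Let $A$ be a compactly supported differential operator of order $r$. Then $T_\vp A\Lambda^{-r-p-1}$ is of trace class. If $\vp$ preserves the foliation, so is $\Lambda^sT_\vp A\Lambda^{-s-r-p-1}$ for every $s$.
\end{lemma}

\begin{proof}
(a) The operator $H^k$ has local parametrices in the anisotropic calculus \cite[Part I]{CM1}. Hence $H^kg\in L^2_{\rm loc}$ implies $g\in W^{km}_{\rm loc}$. The closed graph theorem gives the first assertion for $s=km$, $k\in\N_0$. The second holds for these $s$ because $H^k$ is closed and its domain contains $C_c^\infty$. The general case follows by interpolation and duality.

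(b) follows from (a), because on sections with a fixed compact support the inclusion $W^{s+p+1}\hookrightarrow W^s$ is of trace class.
\end{proof}

For $b=T_\vp A$, and whenever else the trace exists for large $\re z$, we write
$$\zeta_b(z)=\Tr(b\Lambda^{-z}).$$

\subsection*{The Connes--Moscovici triple}
Let $M$ be an oriented manifold of dimension $n\geq 1$, and let $X=P$ be the bundle of Euclidean metrics on its tangent spaces, foliated by the fibers. Thus $d'=n(n+1)/2$, $d=d'+n$ and $p=d'+2n$. A diffeomorphism $\vp$ of $M$ lifts to $P$ by
\begin{equation}\label{lift}
\tilde\vp(x,\mathsf g)=\big(\vp(x),\,d\vp(x)^{-T}\,\mathsf g\;d\vp(x)^{-1}\big).
\end{equation}
The vertical bundle $V$ and the normal bundle $N=TP/V$ carry canonical metrics, which all lifts preserve. Let $E$ be the complexified exterior algebra of $V^*\oplus N^*$, and write $T_\vp$ for the unitary pullback by $\tilde\vp$. For a subgroup $\Gamma\subset\Diff^+(M)$, the algebra $\cA$ is spanned by the operators $fT_\vp$ with $f\in C_c^\infty(P)$ and $\vp\in\Gamma$.

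A horizontal distribution determines vertical and horizontal differentials $d_V$ and $d_N$, and with them the hypoelliptic signature operator
$$Q=(d_Vd_V^*-d_V^*d_V)(-1)^{\deg_N}+d_N+d_N^*.$$
It is symmetric with real coefficients, and we fix any selfadjoint extension. We shall only use that $Q$ has order $2$ and that the square of its principal symbol is the $\Gamma$-invariant scalar
\begin{equation}\label{symbol}
h_4(y,\xi)=|\xi'|_y^4+|\xi''|_y^2 .
\end{equation}
The operator $D$ is defined by $D|D|=Q$. It need not be invertible, so we take
$$H=1+Q^2,\qquad m=4,\qquad \Lambda=(1+D^4)^{1/4}$$
and use $\Lambda$ in place of $|D|$ in the zeta functions. See Remark \ref{rem_reg} for another common choice.

Note that if $\vp(x_0)=x_0$ and $d\vp(x_0)=\id$, then $\tilde\vp$ fixes the fiber over $x_0$ pointwise and $\tau=\id$ on this fiber.

\section{The Trace Expansions}\label{sect_exp}

We work in the general setting of Section \ref{sect_classes}. The diffeomorphism $\vp$ need not preserve the foliation or the symbol of $H$.

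\begin{theorem}\label{thm_exp}
Let $A$ be a compactly supported differential operator of order $r$. Suppose that each fixed point of $\vp$ has a foliation chart in which $\vp$ is real analytic. Then there is a $q\in\N$ with the following properties.
\begin{enumerate}
\item $\Tr(T_\vp Ae^{-tH})$ has the expansion \eqref{heat_exp} as $t\to0^+$.
\item $\zeta_{T_\vp A}$ extends meromorphically to $\C$. Its poles have order at most $d$ and lie among the points $p+r-j/q$, $j\in\N_0$.
\item For $K\in\N$ with $Km>p+r$ and $\lambda\to-\infty$,
$$\Tr(T_\vp A(H-\lambda)^{-K})\sim\sum_{j=0}^\infty\sum_{l=0}^{d-1}c'_{jl}(-\lambda)^{(p+r-j/q)/m-K}\ln^l(-\lambda).$$
\end{enumerate}
\end{theorem}

The coefficients of $A$ and $H$ are only assumed to be smooth. We divide the proof into four steps. Throughout, $\ve=t^{1/m}$.

\subsubsection*{Step $1$. Localization at the fixed points}
This step is valid for every smooth $\vp$. If $K_t(x,y)$ is the kernel of $e^{-tH}$, then
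$$\Tr(T_\vp Ae^{-tH})=\int\tr_E\big(\tau(y)\,(A_xK_t)(\vp(y),y)\big)\,dy,$$
and the integrand has compact support. We insert a finite partition of unity. By Proposition \ref{prop_kernel}, a piece whose support contains no fixed point contributes $O(\ve^\infty)$. The other pieces can be taken with support in arbitrarily small neighborhoods of fixed points. In a foliation chart there, let
$$u(y)=\vp(y)-y$$
be the displacement. By Proposition \ref{prop_kernel} again, the contribution of such a piece $\chi$ is, for every $N$,
\begin{equation}\label{local}
\sum_{j<N}\ve^{j-p-r}I(b_j;\ve)+O(\ve^{N-p-r}),\qquad I(b;\ve)=\int b\big(y,\delta_{1/\ve}u(y)\big)\,dy .
\end{equation}
Here $b_j=\chi\tr_E(\tau\kappa_j)$ is smooth and compactly supported in the first variable, with values in $\scrS(\R^d)$.

\subsubsection*{Step $2$. The model integral}

\begin{lemma}\label{monomial}
Let $c(s,\lambda)$ be smooth on $[0,\infty)^d\times[0,\infty)$, compactly supported in $s$, and rapidly decreasing in $\lambda$ with all derivatives. Let $\alpha\in\N_0^d$ have $i$ nonzero entries, and let $q\in\N$ be a common multiple of these. Then, as $\ve\to0^+$,
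$$J(\ve):=\int c(s,s^\alpha/\ve)\,ds\sim\sum_{j=1}^\infty\sum_{l=0}^{i-1}a_{jl}\,\ve^{j/q}\ln^l\ve .$$
\end{lemma}

\begin{proof}
For $\alpha=0$ we have $J=O(\ve^\infty)$. Otherwise, for $0<\re\sigma<1/\max\alpha_k$, the substitution $\lambda=s^\alpha/\ve$ gives the absolutely convergent identity
$$\int_0^\infty\ve^{-\sigma-1}J(\ve)\,d\ve=\int s^{-\sigma\alpha}\tilde c(s,\sigma)\,ds,\qquad
\tilde c(s,\sigma)=\int_0^\infty\lambda^{\sigma-1}c(s,\lambda)\,d\lambda.$$
The function $\tilde c$ is holomorphic for $\re\sigma>0$. Integration by parts with $\lambda\partial_\lambda$ shows that it decreases rapidly in $\im\sigma$, together with its $s$-derivatives, locally uniformly in $\re\sigma$.

Now integrate by parts $N$ times in each $s_k$ with $\alpha_k\ne0$. This produces the factor $\prod_k\prod_{j=1}^N(j-\sigma\alpha_k)^{-1}$ and an integral that converges for $0<\re\sigma<(N+1)/\max\alpha_k$. So the Mellin transform of $J$ is meromorphic for $\re\sigma>0$, has poles of order at most $i$ in $q^{-1}\N$, and decreases rapidly in vertical strips. The assertion follows by shifting the contour in the inversion formula to the right.
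\end{proof}

\subsubsection*{Step $3$. A normal form for the displacement}
We use Hironaka's theorem in the form stated in \cite{At}. If $F\not\equiv0$ is real analytic near a point of $\R^d$, then there are a neighborhood $U$ of this point, a real analytic manifold $\tilde U$, and a proper analytic map $\pi:\tilde U\to U$ with two properties:
\begin{itemize}
\item $\pi$ is an isomorphism over $\{F\ne0\}$;
\item each point of $\tilde U$ is the center of analytic coordinates $\eta$ in which $F\circ\pi$ is a monomial times a nonvanishing function.
\end{itemize}

If $u$ vanishes identically near the fixed point, then $I(b;\ve)$ is constant. Otherwise we apply the theorem to
$$F=\varrho(u)^4\prod_{u_i\not\equiv0}u_i,$$
and choose the piece $\chi$ in Step 1 with support in $U$. The ring of convergent power series is factorial. After shrinking the coordinate neighborhoods to small cubes we therefore have
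$$\varrho(u)^4\circ\pi=e\,\eta^\alpha,\qquad u_i\circ\pi=e_i\,\eta^{\beta_i}\quad(u_i\not\equiv0)$$
with nonvanishing $e$ and $e_i$. The inequality $u_i^{4/w_i}\le\varrho(u)^4$ implies that $4\beta_i-w_i\alpha$ has nonnegative entries.

On each orthant substitute $\eta_k=\pm s_k^4$ with $s_k\ge0$, and write $y(s)=\pi(\eta(s))$. Put $\omega_i=\pm e_is^{4\beta_i-w_i\alpha}$ with the appropriate sign, and $\omega_i=0$ if $u_i\equiv0$. Then $\omega$ is smooth up to the boundary, and
\begin{equation}\label{normal}
u(y(s))=\delta_{s^\alpha}\,\omega(s),\qquad\varrho(\omega)^4=|e|>0 .
\end{equation}
The Jacobian of $s\mapsto y(s)$ has no zeros in the open orthant. Its modulus $\mathrm{Jac}$ is therefore smooth on the closed orthant.

Since $\pi$ is proper, a finite partition of unity $\{\psi\}$ on $\pi^{-1}(\supp\chi)$ now writes $I(b;\ve)$ as a finite sum of integrals $J(\ve)$ with
$$c(s,\lambda)=\psi(\eta(s))\,\mathrm{Jac}(s)\,b\big(y(s),\delta_\lambda\omega(s)\big).$$
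This function decreases rapidly in $\lambda$ because $\omega$ does not vanish. Lemma \ref{monomial} applies, and the exponents $\alpha$ do not depend on $b$. Together with \eqref{local} this proves (a).

\subsubsection*{Step $4$. The zeta function and the resolvent}
By Lemma \ref{mapping} and $H\ge1$, the heat trace decays exponentially as $t\to\infty$. For large $\re z$,
\begin{equation}\label{mellin}
\tfrac1m\Gamma(z/m)\,\zeta_{T_\vp A}(z)=\int_0^\infty\ve^{z-1}\Tr\big(T_\vp Ae^{-\ve^mH}\big)\,d\ve .
\end{equation}
A term $\ve^{\gamma}\ln^l\ve$ in the expansion gives a pole of order $l+1$ at $z=-\gamma$. This proves (b). Part (c) follows from (a) and Watson's lemma, applied to
$$(H-\lambda)^{-K}=\frac1{(K-1)!}\int_0^\infty t^{K-1}e^{\lambda t}e^{-tH}\,dt.$$
The proof of Theorem \ref{thm_exp} is complete.\hfill$\Box$

\section{Natural Boundaries and Accumulation of Poles}\label{sect_smooth}

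Now let $\vp$ be merely smooth, and let $y_0$ be a fixed point with $\tau(y_0)=\id$. Choose a foliation chart $U$ about $y_0$ in which $E$ is trivialized. Let $B\subset U$ be a closed ball centered at $y_0$, so small that $\vp(B)\subset U$ and that $\tr\tau\ne0$ and $\varrho(u)\le1$ on $B$. Denote by $\scrD_B$ the Fr\'echet space of smooth functions supported in $B$. For $f\in\scrD_B$ we abbreviate
$$\zeta_f=\zeta_{fT_\vp},\qquad g=f\tr\tau .$$
The map $f\mapsto g$ is an automorphism of $\scrD_B$.

Let $\kappa$ be the leading heat kernel profile \eqref{kappa}. For $\varrho(\omega)=1$ and $\re\sigma>-1$ define
$$\mu(\sigma,y,\omega)=-\int_0^\infty\lambda^\sigma\,\partial_\lambda\big[\kappa(y,\delta_\lambda\omega)\big]\,d\lambda .$$
This function is jointly continuous, holomorphic in $\sigma$, and independent of $\vp$. Moreover,
\begin{equation}\label{mu0}
\mu(0,y,\omega)=\kappa(y,0)>0 .
\end{equation}
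Where $u(y)\ne0$, put $\omega(y)=\delta_{1/\varrho(u(y))}u(y)$, and let
\begin{equation}\label{G}
G_g(\sigma)=\int_{u\ne0}g(y)\,\varrho(u(y))^{-\sigma}\mu(\sigma,y,\omega(y))\,dy,\qquad-1<\re\sigma<0 .
\end{equation}
This integral carries all singularities of $\zeta_f$ near the line $\re z=p$, apart from a possible pole at $p$:

\begin{proposition}\label{prop_G}
The function $\zeta_f$ is holomorphic for $\re z>p$. With $\sigma=p-z$, the difference
$$\frac\sigma m\,\Gamma(z/m)\,\zeta_f(z)-G_g(\sigma)$$
extends holomorphically to the strip $|\re\sigma|<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_kernel},
$$\Tr(fT_\vp e^{-tH})=\ve^{-p}\Big(\int g(y)\,\kappa\big(y,\delta_{1/\ve}u(y)\big)\,dy+O(\ve)\Big).$$
Insert this in \eqref{mellin} and put $\lambda=1/\ve$. Up to a function holomorphic for $\re\sigma<1$, the result is
$$\int g(y)\int_1^\infty\lambda^{\sigma-1}\kappa(y,\delta_\lambda u(y))\,d\lambda\,dy,$$
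which converges for $\re\sigma<0$. Let $-1<\re\sigma<0$. For $u\ne0$, integration by parts gives
$$\sigma\int_1^\infty\lambda^{\sigma-1}\kappa(y,\delta_\lambda u)\,d\lambda
=-\kappa(y,u)+\int_0^1\lambda^\sigma\partial_\lambda\big[\kappa(y,\delta_\lambda u)\big]\,d\lambda+\varrho(u)^{-\sigma}\mu(\sigma,y,\omega).$$
For $u=0$ the same identity holds without the last term. The first two terms on the right are holomorphic for $\re\sigma>-1$ and bounded in $y\in B$, locally uniformly in $\sigma$.
\end{proof}

Flat fixed points are exactly what prevents continuation across the first critical line:

\begin{theorem}\label{thm_flat}
{\rm(a)} Suppose that $\vp$ has no flat fixed point. Then, for every compactly supported $A$ of order $r$, there is a $\delta>0$ such that $\zeta_{T_\vp A}$ is holomorphic for $\re z>p+r-\delta$.

{\rm(b)} Suppose that the fixed point $y_0$ is flat and that $\vp$ is not the identity in any neighborhood of $y_0$. Then, for all $f$ in a residual subset of $\scrD_B$, the function $\zeta_f$ has no meromorphic continuation across any point of the line $\re z=p$.
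\end{theorem}

\begin{proof}
(a) At each fixed point, some directional derivative of some order $k\geq1$ of some component $u_i$ is nonzero. We use the one-dimensional sublevel estimate: if $|v^{(k)}|\ge1$ on an interval, then $\{|v|\le a\}$ has measure at most $C_ka^{1/k}$, see \cite{CCW}. By Fubini's theorem, $\varrho(u)^{-\delta}$ is integrable near the fixed point for small $\delta\in(0,1)$. Since $|b(y,\delta_{1/\ve}u)|\le C\ve^\delta\varrho(u)^{-\delta}$, formula \eqref{local} shows that the heat trace is $O(\ve^{\delta-p-r})$. Now apply \eqref{mellin}.

(b) We argue in three steps.

{\em Step} 1. Let $\Omega$ be an open disc with center in $i\mathbb Q$ and rational radius $2c<1$, and let $N\in\N$. Denote by $S_{\Omega,N}$ the set of all $g\in\scrD_B$ for which $G_g$ extends holomorphically to $\Omega$ with $|G_g|\le N$. If $\zeta_f$ continues meromorphically across a point of the line, then $g$ lies in one of these countably many sets, by Proposition \ref{prop_G}. It suffices to show that each $S_{\Omega,N}$ is nowhere dense.

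For $\re\sigma<0$ the value $G_g(\sigma)$ depends continuously on $g$. So $S_{\Omega,N}$ is closed by Montel's theorem. It is also convex and symmetric. If it has an interior point, it therefore contains a neighborhood of zero. Then there are $l\in\N$ and $C>0$ such that every $G_g$ extends to $\Omega$ and
\begin{equation}\label{apriori}
\sup_\Omega|G_g|\le C\|g\|_{C^l},\qquad g\in\scrD_B .
\end{equation}
We shall show that this is impossible.

{\em Step} 2. Fix $\theta>0$ with $\theta(d+l)<c$. For small $R>0$ let
$$\varrho_R=\max_{|y-y_0|\le R}\varrho(u(y)),\qquad s=\varrho_R^{\,\theta}.$$
By assumption $0<\varrho_R=O(R^\infty)$. Hence $s\le R$ for small $R$, and $\{|y-y_0|\le R\}$ contains a closed ball of radius $s$ in which the maximum is attained. Let $y_R$ be its center, and define
$$u_R(\eta)=\delta_{1/\varrho_R}\,u(y_R+s\eta),\qquad|\eta|\le1 .$$
Then $\max\varrho(u_R)=1$. Fix an integer $k>2/\theta$. The derivatives of $u_R$ of order $k$ are $O(s^k\varrho_R^{-2})$ and so tend to zero uniformly as $R\to0$. Thus $u_R$ differs by $o(1)$ from its Taylor polynomial of degree $k-1$, and these polynomials are bounded on the unit ball.

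Along a sequence $R\to0$, the maps $u_R$ therefore converge uniformly to a polynomial map $u_\infty$ with $\max\varrho(u_\infty)=1$. Choose a smooth function $\gamma\ge0$, $\gamma\not\equiv0$, with compact support in $\{|\eta|<1,\ u_\infty(\eta)\ne0\}$.

{\em Step} 3. Let $g_R(y)=\gamma((y-y_R)/s)$, so that $\|g_R\|_{C^l}\le Cs^{-l}$. For small $R$ in our sequence, $u$ has no zeros on $\supp g_R$. Hence \eqref{G} represents $G_{g_R}$ in the whole half-plane $\re\sigma>-1$, and
$$s^{-d}\varrho_R^{\,\sigma}\,G_{g_R}(\sigma)\longrightarrow G_\infty(\sigma)=\int\gamma\,\varrho(u_\infty)^{-\sigma}\mu\big(\sigma,y_0,\delta_{1/\varrho(u_\infty)}u_\infty\big)\,d\eta .$$
The function $G_\infty$ is holomorphic there, and $G_\infty(0)>0$ by \eqref{mu0}. So there is a $\sigma\in\Omega$ with $\re\sigma>c$ and $G_\infty(\sigma)\ne0$. At this point \eqref{apriori} yields $s^d\varrho_R^{-c}\le Cs^{-l}$, that is,
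$$\varrho_R^{\,\theta(d+l)-c}\le C .$$
The exponent is negative and $\varrho_R\to0$, a contradiction.
\end{proof}

A high but finite order of contact produces a singularity close to $p$:

\begin{proposition}\label{prop_landau}
Let $Y\subset U$ be compact and $0<\delta<1/2$. There is a number $k_0$, independent of $\vp$, with the following property. Let $y_0\in Y$ be a fixed point of finite order of contact $k$, with $\tau(y_0)=\id$. If all $\zeta_f$, $f\in\scrD_B$, extend meromorphically to $\{|z-p|<\delta\}$ with no pole other than $p$, then $k\le k_0$.
\end{proposition}

\begin{proof}
We may assume that $B$ lies in a fixed compact neighborhood $Y'\subset U$ of $Y$. Take $g\ge0$ with $g(y_0)>0$. By Proposition \ref{prop_G}, $G=G_g$ is meromorphic for $|\sigma|<\delta$, with no pole other than $0$. It is bounded on $(-\delta,0)$, so it is holomorphic at $0$ as well. On $\{u\ne0\}$ put
$$d\nu=g\,\kappa(y,0)\,dy,\qquad\ell=-\ln\varrho(u)\ge0,\qquad\tilde\mu=\mu/\kappa(y,0).$$
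Then $G(\sigma)=\int e^{\sigma\ell}\tilde\mu\,d\nu$ for $-1<\re\sigma<0$. We have $\tilde\mu=1$ at $\sigma=0$, and $|\tilde\mu|\le C_0$ for $|\sigma|\le1/2$, where $C_0$ depends only on $Y'$ and $H$. At $\sigma=-a$, with $a>0$ small, this gives $\re\tilde\mu\ge1/2$ and $|\partial_\sigma^i\tilde\mu|\le C_04^ii!$.

The numbers $m_j=\frac1{j!}\int\ell^je^{-a\ell}\,d\nu$ are finite, and Leibniz' rule shows that
$$m_j\le\frac{2\,|G^{(j)}(-a)|}{j!}+2C_0\sum_{i=1}^j4^im_{j-i}.$$
Fix $\sigma_0\in(0,\delta/2)$ with $2C_0\sum_{i\ge1}(4\sigma_0)^i\le1/2$. Multiply by $\sigma_0^j$, sum over $j\le J$, and absorb the last term to get
$$\sum_{j\le J}m_j\sigma_0^j\le4\sum_{j=0}^\infty\frac{|G^{(j)}(-a)|}{j!}\,\sigma_0^j .$$
By Cauchy's estimates the right hand side stays bounded as $a\to0$. Letting $J\to\infty$ and then $a\to0$, we obtain $\int\varrho(u)^{-\sigma_0}\,d\nu<\infty$.

On the other hand, $\varrho(u(y))\le C|y-y_0|^{k/2}$ near $y_0$. As $k$ is finite, $u$ has no zeros in some truncated open cone with vertex $y_0$. Hence $\sigma_0k/2<d$, and we can take $k_0=2d/\sigma_0$.
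\end{proof}

\section{The Dimension Spectrum of the Connes--Moscovici Triple}\label{sect_cm}

We now take $X=P$ and $H=1+Q^2$.

\begin{theorem}\label{thm_main}
Let $M$ be connected and $\Gamma\subset\Diff^+(M)$.
\begin{enumerate}
\item If $M$ and all elements of $\Gamma$ are real analytic, then every $\zeta_b$, $b\in\cB$, extends meromorphically to $\C$. The poles are rational and of order at most $\dim P$.
\item If some $\vp\in\Gamma\setminus\{\id\}$ has a flat fixed point, then there is an $f\in C_c^\infty(P)$ such that $\re z=p$ is a natural boundary of $\zeta_{fT_\vp}$. In particular, the triple for $\Gamma=\Diff^+(M)$ has no discrete dimension spectrum.
\item If $M$ is compact and the triple has a discrete dimension spectrum, then the orders of contact of the elements of $\Gamma\setminus\{\id\}$ at their fixed points are bounded.
\end{enumerate}
\end{theorem}

For (a) we first reduce to differential operators. The argument is the commutator expansion of \cite[Appendix B]{CM1}, see also \cite{Hi}, with control of the trace norm. Let $\scrA^r$ be the space of finite sums $\sum T_\vp A_\vp$, where $\vp\in\Gamma$ and $A_\vp$ is a compactly supported differential operator of order $r$. Let $\scrA=\bigcup_r\scrA^r$.

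\begin{lemma}\label{reduction}
Let $b$ be a product of elements of $\cA$ and of the operators $D$, $|D|$, $\Lambda^{-1}$, with at least one factor in $\cA$. For every $N$ there are finitely many $a_j\in\scrA$, $j\in\Z$, such that $\zeta_b(z)-\sum_j\zeta_{a_j}(z-j)$ is holomorphic for $\re z>-N$.
\end{lemma}

\begin{proof}
Let $\cJ^r$ be the space of operators $S$ on $\cH^\infty$ for which $\Lambda^sS\Lambda^{-s-r}$ is of trace class for all $s$. By Lemma \ref{mapping}, $\scrA^r\subset\cJ^{r+p+1}$. Let $\scrC$ consist of the operators that lie, for every $N$, in $\sum_j\scrA\Lambda^j+\cJ^{-N}$, the sum being finite. It suffices to show that $b\in\scrC$.

The algebra $\scrA$ is stable under multiplication by $Q$ on either side. So $\scrC$ is stable under left multiplication by $\scrA$, $Q$ and $H$. The symbol \eqref{symbol} is scalar and $\Gamma$-invariant, so $\nabla=[H,\cdot\,]$ maps $\scrA^r$ to $\scrA^{r+3}$. For $a\in\scrA^r$ and $\beta<0$, Cauchy's formula on the line $\re\lambda=1/2$ gives
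$$H^\beta a=\sum_{k<N}\binom\beta k\nabla^k(a)H^{\beta-k}+\frac1{2\pi i}\int\lambda^\beta(\lambda-H)^{-1}\nabla^N(a)(\lambda-H)^{-N}\,d\lambda .$$
On this line $\|(\lambda-H)^{-1}\|\le C/|\lambda|$ and $\|H(\lambda-H)^{-1}\|\le C$. Hence the integral lies in $\cJ^{r+p+1-N}$. It follows that $\scrC$ is stable under left multiplication by all $\Lambda^j$, $j\in\Z$.

Finally, by the binomial series and the spectral theorem, any product of $D$, $|D|$ and $\Lambda^{-1}$ is a finite linear combination of operators $\Lambda^j$ and $Q\Lambda^j$, up to an operator that maps $\cH^s$ boundedly to $\cH^{s+N}$ for all $s$. Here $N$ is arbitrary. Therefore an element of $\cA$, multiplied on the right by such a product, lies in $\scrC$. For the same reason $\scrC$ is stable under left multiplication by $D$ and $|D|$. Induction on the number of factors gives $b\in\scrC$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm_main}}]
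(a) The lifts \eqref{lift} are analytic in the foliation charts induced by analytic charts of $M$. Each element of $\cB$ is a linear combination of products as in Lemma \ref{reduction}. Now apply Theorem \ref{thm_exp}(b).

(b) There is a flat fixed point $x_0$ near which $\vp$ is not the identity. Indeed, if the given one does not qualify, then the interior of the fixed point set is nonempty and different from $M$. Any boundary point of this interior will do. By \eqref{lift}, every $y_0\in P$ over $x_0$ is a flat fixed point of $\tilde\vp$ of the same kind, and $\tau(y_0)=\id$. Theorem \ref{thm_flat}(b) and Baire's theorem give $f$. The group $\Diff^+(M)$ contains nontrivial elements supported in a small ball, and these have flat fixed points.

(c) By (b) all orders of contact are finite. Choose $\delta<1/2$ such that the dimension spectrum contains no point with $0<|z-p|<\delta$. A Riemannian metric on $M$ is a section of $P$. Cover its image by finitely many compact sets $Y$ contained in foliation charts. Suppose that $\vp$ has order of contact $k\ge2$ at $x_0$, and let $y_0$ be the point of the section over $x_0$. By \eqref{lift}, $\tilde\vp$ has order $k-1$ or $k$ at $y_0$, and $\tau(y_0)=\id$. Proposition \ref{prop_landau} bounds $k$.
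\end{proof}

The operators in the local index formula are linear combinations of products as in Lemma \ref{reduction}. So for analytic actions all the residues in that formula exist. The next result shows that fractional and multiple poles do occur.

\begin{proposition}\label{prop_poles}
Let $k\ge3$ and $1\le i\le n$. Suppose that, in coordinates centered at a fixed point,
$$\vp(x)=x+(x_1\cdots x_i)^k\,e(x)$$
with a smooth $\R^n$-valued function $e$ and $e(0)\ne0$. Then for a suitable $f$ the function $\zeta_f$ is meromorphic for $\re z>p-2/k$, and
$$|\zeta_f(z)|\asymp(z-p+2/k)^{-i}\qquad\text{as }z\searrow p-2/k .$$
\end{proposition}

\begin{proof}
Let $S=x_1\cdots x_i$, and let $y_0$ lie over $x=0$. By \eqref{lift}, the displacement $u=(u',u'')$ of $\tilde\vp$ satisfies $|u''|\asymp|S|^k$ and $|u'|\le C|S|^{k-1}$ near $y_0$. Hence $\varrho(u)\asymp|S|^{k/2}$, and $\omega'(y)\to0$ as $y\to y_0$.

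By \eqref{symbol} and \eqref{kappa}, $\kappa(y,(0,u''))$ is a positive multiple of a Gaussian in $u''$. Therefore $\mu(\sigma,y,(0,\omega''))>0$ for $0\le\sigma\le1$. If $B$ is small, $\re\mu(\sigma,y,\omega(y))$ is then bounded below by a positive constant for these $\sigma$ and $y\in B$. Take $g\ge0$ with $g(y_0)>0$. The integral \eqref{G} converges for $-1<\re\sigma<2/k$, and as $\sigma\nearrow2/k$,
$$|G_g(\sigma)|\asymp\int g\,|S|^{-k\sigma/2}\,dy\asymp(2/k-\sigma)^{-i}.$$
Since $2/k<1$, Proposition \ref{prop_G} completes the proof.
\end{proof}

\begin{example}
On the torus $(\R/2\pi\Z)^n$ let
$$\vp(x)=x+c\,(\sin x_1\cdots\sin x_n)^k\,(1,0,\dots,0)$$
with $k\ge3$ and small $c>0$. This diffeomorphism is analytic, so $\zeta_f$ is meromorphic. For suitable $f$ it has a pole of order exactly $n$ at $p-2/k$.
\end{example}

In dimension one the answer is complete. Here $p=3$, and the order of contact is the multiplicity of the fixed point.

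\begin{theorem}\label{thm_circle}
Let $\Gamma\subset\Diff^+(S^1)$, and let $\mathcal K\subset\N\cup\{\infty\}$ be the set of multiplicities of the fixed points of the elements of $\Gamma\setminus\{\id\}$.
\begin{enumerate}
\item All $\zeta_b$, $b\in\cB$, are meromorphic in $\C$ if and only if $\infty\notin\mathcal K$. The poles are then simple and lie in $\Z\cup\bigcup_{k\in\mathcal K}k^{-1}\Z$.
\item The triple has a discrete dimension spectrum if and only if $\mathcal K$ is a finite subset of $\N$.
\item It has a dimension spectrum contained in $\Z$ if and only if $\mathcal K\subset\{1,2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\infty\in\mathcal K$, Theorem \ref{thm_main}(b) applies. So assume $\infty\notin\mathcal K$. Parametrize $P$ by the metrics $e^{2v}dx^2$, $v\in\R$. The displacement of $\tilde\vp$ is
$$u'=-\ln\vp'(x),\qquad u''=\vp(x)-x .$$
Thus the fixed points of $\tilde\vp$ lie over the fixed points of $\vp$ of multiplicity $k\ge2$. Near such a point $x=0$ we have $u'=x^{k-1}e_1(x)$ and $u''=x^ke_2(x)$, where $e_1$ and $e_2$ are smooth and nonzero.

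Substituting $x=\pm s^2$ gives $u=\delta_{s^k}\omega(s)$ with $\omega$ smooth and nonvanishing. For $k=2$, the substitution $x=\pm s$ gives $u=\delta_s\omega(s)$. This is the normal form \eqref{normal}, with only one nonzero exponent. By Lemma \ref{monomial}, the integrals in \eqref{local} have expansions without logarithms in powers of $\ve^{1/k}$, and in powers of $\ve$ if $k=2$. For $\vp=\id$ they are constant.

Formula \eqref{mellin} and Lemma \ref{reduction} now give (a) and the sufficiency in (b) and (c). For the necessity, Proposition \ref{prop_poles} shows that each $k\in\mathcal K$ with $k\ge3$ produces a pole at $3-2/k$. These points are not integers, and they accumulate at $3$ if $\mathcal K$ is infinite.
\end{proof}

\begin{example}
Let $\Gamma$ be generated by the analytic diffeomorphisms
$$\vp_2(x)=x+\tfrac12(1-\cos x),\qquad\vp_3(x)=x+\tfrac14\sin^3x$$
of $\R/2\pi\Z$. They fix $0$ with multiplicities $2$ and $3$. For germs $\psi_1=x+ax^i+\cdots$ and $\psi_2=x+bx^j+\cdots$ with $i,j\ge2$ one has
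$$\psi_1\circ\psi_2-\psi_2\circ\psi_1=ab\,(i-j)\,x^{i+j-1}+\cdots .$$
So the commutators $\vp_{k+1}=[\vp_2,\vp_k]$, $k\ge3$, have multiplicity $k+1$ at $0$. Every $\zeta_b$ is meromorphic, but the set of all poles contains $3-2/k$ for each $k\ge3$ and is not discrete.
\end{example}

\begin{remark}\label{rem_reg}
The results do not change if $\Lambda^{-z}$ is replaced by $(1+D^2)^{-z/2}$. Indeed, $(1+D^2)^{-z/2}\sim\sum_{j\ge0}c_j(z)\Lambda^{-z-2j}$ with polynomials $c_j$ and $c_0=1$. This preserves meromorphy and the bounds on the orders of the poles, and it shifts poles only by integers. It changes $\zeta_{fT_\vp}$ by a function holomorphic for $\re z>p-2$, whereas all singularities that we exhibited lie in $\re z>p-1$.
\end{remark}

\section{Appendix}

\subsection*{The heat kernel near the diagonal}
The following expansion is classical for elliptic operators on closed manifolds, see Greiner \cite{Gr}. We include the proof because our operator is anisotropic and its selfadjoint realization is arbitrary. In a chart, the kernel $K_t(x,y)$ of $e^{-tH}$ is taken with respect to $dy$. It is smooth by Lemma \ref{mapping}(a).

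\begin{proposition}\label{prop_kernel}
Let $U$ be a foliation chart in which $E$ is trivialized, and let $A$ be a differential operator of order $r$. There are matrix-valued functions $\kappa_j\in C^\infty(U,\scrS(\R^d))$ such that, for every $N$ and $\ve=t^{1/m}\to0$,
$$A_xK_t(x,y)=\sum_{j<N}\ve^{j-p-r}\kappa_j\big(y,\delta_{1/\ve}(x-y)\big)+O(\ve^{N-p-r}),$$
uniformly on compact subsets of $U\times U$. On compact subsets of $X\times X$ that avoid the diagonal, $A_xK_t=O(\ve^\infty)$. For $A=1$, the function $\kappa_0$ is the scalar
\begin{equation}\label{kappa}
\kappa(y,u)=(2\pi)^{-d}\int e^{iu\xi}e^{-h_m(y,\xi)}\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
Write $H=\sum a_\alpha(x)D_x^\alpha$ and $x=y+u$. Taylor expansion at $y$ gives the operators
$$H_i=\sum_{m-\wt\alpha+\wt\beta=i}\frac1{\beta!}\,\partial^\beta a_\alpha(y)\,u^\beta D_u^\alpha,\qquad H_0=h_m(y,D_u).$$
Define $e_j(t,u;y)$ recursively by
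$$(\partial_t+H_0)e_j=-\sum_{i=1}^jH_ie_{j-i},$$
with initial value the Dirac measure for $j=0$ and zero for $j>0$. By induction, the Fourier transform of $e_j$ in $u$ is $q_j(t,\xi;y)e^{-th_m(y,\xi)}$. Here $q_j$ is a polynomial in $(t,\xi)$ with $q_j(\lambda^{-m}t,\delta_\lambda\xi;y)=\lambda^{-j}q_j(t,\xi;y)$. Hence $e_j=\ve^{j-p}\tilde\kappa_j(y,\delta_{1/\ve}u)$ with $\tilde\kappa_j\in C^\infty(U,\scrS(\R^d))$ and $\tilde\kappa_0=\kappa$.

Let $y$ vary in a compact set $Y\subset U$, and let $\chi\in C_c^\infty(U)$ be equal to $1$ near $Y$. Put
$$E_N(t,x,y)=\chi(x)\sum_{j<N}e_j(t,x-y;y),\qquad R_N=(\partial_t+H_x)E_N .$$
The recursion, Taylor's formula and the rapid decay of the $\tilde\kappa_j$ give $\partial_x^\gamma R_N=O(\ve^{N-m-p-\wt\gamma})$.

For a smooth section $g$ supported near $Y$, the section $E_N(t)g$ is smooth and compactly supported, and it tends to $g$ in $L^2$ as $t\to0$. Duhamel's formula therefore applies and gives, for large $N$,
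$$E_N(t,\cdot,y)-K_t(\cdot,y)=\int_0^te^{-(t-t')H}R_N(t',\cdot,y)\,dt' .$$
For $N>p+km$, the right hand side has norm $O(\ve^{N-p-km})$ in $\cH^{km}$. Fix $k$ so large that $W^{km}_{\rm loc}\subset C^r$. By Lemma \ref{mapping}(a), $A_x(E_N-K_t)=O(\ve^{N-p-km})$, uniformly for $x$ in compact subsets of $X$ and $y\in Y$. As $N$ is arbitrary, the assertions follow by applying $A_x$ to $E_N$ and expanding the coefficients of $A$ at $y$.
\end{proof}

\end{document}
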